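\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\bar\omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sD}{\mathsf D}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sft}{\mathsf t}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Separatrix splitting in Gallavotti's problem\\ without a small amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
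A pendulum is forced with a slow frequency of order $\sqrt\eta$ and a fast one of order $1/\sqrt\eta$. Gallavotti asked for the asymptotics of the splitting determinant when a purely fast term is of order one and the remaining forcing has amplitude $\eps=\eta^c$. Gulkanov recently found it for $c>148$ and even trigonometric polynomials. We find it with no smallness assumption on $\eps$ and with remainder $O(\sqrt\eta)$, for analytic forcing whose average over the fast angle keeps the equilibrium hyperbolic. Evenness is not needed either. It follows that Gulkanov's formula holds for all $c>\frac12$ and in general fails for $c\le\frac12$, where the exponent changes. The leading coefficient is given by the Stokes constant of an inner equation. We show that this constant is an entire function of the forcing profile, and we expand it in the Fourier coefficients of the profile as a series with positive coefficients.
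\end{abstract}

\section{Introduction}

This paper concerns the exponentially small splitting of separatrices in a system with three time scales. In the problem posed by Gallavotti~\cite{Ga} the forcing has two parts: one is of order one and involves only the fast angle, and the other is polynomially small. Gulkanov~\cite{Gu} solved the problem when the power in the second part is large. Here both parts may be of order one (Theorem~\ref{t:main}), and neither has to be even (Theorem~\ref{t:general}). The second part then moves the complex singularity of the separatrix, and so changes the exponent as well as the coefficient.

\subsection{The problem}

Let $\TT=\RR/2\pi\mathbb Z$. For $(A,\alpha)\in\RR^2\times\TT^2$ and $(I,\varphi)\in\RR\times\TT$ take the Hamiltonian
\begin{equation}\label{H}
\sqrt\eta\,\bom_1A_1+\frac{\bom_2}{\sqrt\eta}A_2+\frac{I^2}{2J}
+\bigl[Jg^2+\eps f(\alpha)+\eps'm(2\alpha_2)\bigr](\cos\varphi-1).
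\end{equation}
The numbers $J,g,\bom_2>0$ and $\bom_1\ne0$ are fixed. (A negative $\bom_2$ is dealt with by reflecting $\alpha_2$.) The functions $f$ and $m$ are real analytic, and $m$ has zero mean.

Follow the unstable manifold of the torus $I=\varphi=A=0$ upward from $\varphi=0$ until it first meets $\varphi=\pi$, and let $A^u(\alpha)$ be the actions there. Define $A^s(\alpha)$ likewise, following the stable manifold backward from $\varphi=2\pi$. Zeros of $A^u-A^s$ are homoclinic points, and the \emph{splitting} at such a point is
\[
\Delta=\det\partial_\alpha(A^u-A^s).
\]
When $f$ and $m$ are even, $\alpha=0$ is homoclinic. Put
\[
\tau=\frac{\eps}{Jg^2},\quad\mu=\frac{\eps'}{Jg^2},\quad h=\frac{g\sqrt\eta}{\bom_2},\quad
b=\frac{\pi\bom_2}{2g},\quad M(\theta)=m(2\theta),
\]
and let $\bar f(x)$ be the mean of $f(x,\theta)$ over $\theta$.

Theorem~1 of \cite{Gu} is the following statement. If $f,m$ are even trigonometric polynomials with zero mean and $\eps=\eta^c$ with $c>148$, then at $\alpha=0$
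\begin{equation}\label{old}
\Delta=\Bigl[-\frac{8\bom_2}{g^3}\,\bar f''(0)\,G(\mu)+o(1)\Bigr]\eta^{2c-\frac12}e^{-b/\sqrt\eta},
\end{equation}
uniformly for bounded $\mu$. Here $G=G_{M,p}$ is an entire function determined by $M$ and by the sum $p$ of the odd harmonics of $f(0,\cdot)$. Smaller values of $c$ form the first open question of \cite[Section~13.4]{Gu}.

\subsection{Main results}

\paragraph{Notation.} Fourier coefficients in the fast angle are written $B^{[\ell]}$, and the mean over it is $\langle B\rangle$. The weak amplitude ranges over the interval
\[
\mathcal H=\{\tau\in\RR:\ 1+\tau\bar f(x)>0\text{ for all }x\},
\]
on which the averaged pendulum has a saddle at $\varphi=0$ for every value of the slow angle. Given a critical point $x_0$ of $\bar f$, set
\begin{equation}\label{LB}
A_f=\bar f''(x_0),\qquad\Lambda=\sqrt{1+\tau\bar f(x_0)},\qquad
B(\theta)=\frac{\mu M(\theta)+\tau\bigl(f(x_0,\theta)-\bar f(x_0)\bigr)}{\Lambda^2}.
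\end{equation}
Let $M$ have period $2\pi/N$ with $N\ge2$; the choice $N=2$ is always possible. Call $\ell\neq0$ a fast frequency of $f$ if $f^{[\ell]}\not\equiv0$. Fix $n\ge1$ such that no sum of fewer than $n$ fast frequencies, repetitions allowed, is congruent to $1$ modulo $N$. \emph{One can always take $n=1$}; larger $n$ serve for degenerate forcings. With the Stokes constant $\chi$ of Definition~\ref{d:chi}, put
\[
\Gamma(\tau,\mu)=\frac{\chi[B]}{\Lambda\,\tau^n},\qquad
\mathcal L=\frac{8\bom_2}{g^3}\,\tau^{n-1}\eps^2\eta^{-\frac12}\exp\Bigl[-\frac b{\Lambda\sqrt\eta}\Bigr].
\]
By Theorem~\ref{t:series}, $\Gamma$ is analytic on $\mathcal H\times\RR$, including $\tau=0$.

\begin{mainthm}[even forcing]\label{t:main}
Let $f$ and $m$ be even, and let $x_0=0$. As $\eta\to0$, the functions $A^u,A^s$ are defined and the splitting at $\alpha=0$ is
\begin{equation}\label{main}
\Delta=\bigl[-A_f\,\Gamma(\tau,\mu)+O(\sqrt\eta)\bigr]\,\mathcal L .
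\end{equation}
This is uniform for $(\tau,\mu)$ in any compact subset of $\mathcal H\times\RR$ with $|\tau|^n\ge e^{-\pi/(4h)}$.
\end{mainthm}

The theorem covers fixed $\eps$ and every power $\eps=\eta^c$, $c>0$. For $n=1$ the lower bound on $|\tau|$ is the one in \cite[Remark~1.3]{Gu}. There is no arithmetic condition on the frequencies.

\begin{mainthm}[general forcing]\label{t:general}
Let $f,m$ be arbitrary and let $x_0$ be a nondegenerate critical point of $\bar f$. Let $(\tau,\mu)$ range over a compact subset of $\mathcal H\times\RR$ on which $\Gamma\ne0$, with $|\tau|^n\ge e^{-\pi/(4h)}$. There is $\varrho>0$ such that, for small $\eta$, exactly two homoclinic points satisfy $|\alpha_1-x_0|<\varrho$. For $j=0,1$ they and their splittings are given, uniformly, by
\[
\alpha=(x_0,\ j\pi-\arg\Gamma)+O(\sqrt\eta),\qquad
\Delta=(-1)^{j+1}A_f\,|\Gamma|\,\mathcal L\,\bigl(1+O(\sqrt\eta)\bigr).
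\]
\end{mainthm}

\paragraph{The Stokes constant.} A \emph{profile} is a bounded holomorphic function $B$ with zero mean on a strip $\TT_\sigma=\{|\Im\theta|<\sigma\}$.

\begin{definition}\label{d:chi}
For $j\ge1$ and $0\le s<1$ define $\hat Q_j(s,\theta)$ and $\hat H_j(s,\theta)$ recursively by
\begin{gather}
\hat Q_j=[z^j]\Bigl(zB\hat H+(1+zB)\sum_{r\ge2}\frac{\hat H^{*r}}{r!}\Bigr),\qquad
\hat H=\sum_{i\ge1}z^i\hat H_i,\label{Qj}\\
\hat H_j^{[\ell]}(s)=\int_0^s\frac2{(\ell-t)^4}\Bigl[\delta_{j1}\,\ell^2B^{[\ell]}
+\int_0^t(\ell-v)^2\hat Q_j^{[\ell]}(v)\,dv\Bigr]dt .\label{Hj}
\end{gather}
Here $[z^j]$ is a Taylor coefficient, and $*$ is convolution over $[0,s]$ at fixed $\theta$. Thus $\hat Q_1=0$, and $\hat Q_j$ involves only $\hat H_1,\dots,\hat H_{j-1}$. Set
\begin{equation}\label{chi}
\chi[B]=4\pi B^{[1]}+4\pi\sum_{j\ge2}\int_0^1(1-s)^2\,\hat Q_j^{[1]}(s)\,ds .
\end{equation}
\end{definition}

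\begin{mainthm}[series for the Stokes constant]\label{t:series}
For every profile the series \eqref{chi} converges, and $\chi$ is an entire function on the Banach space of profiles on $\TT_\sigma$. It is an absolutely convergent sum of the monomials $B^{[\ell_1]}\cdots B^{[\ell_j]}$ with $\ell_i\neq0$ and $\ell_1+\dots+\ell_j=1$. Each of these monomials has a strictly positive coefficient.
\end{mainthm}

In particular $\chi[B]>0$ for every real even profile with least period $2\pi$ and nonnegative Fourier coefficients. Also $\chi[z\cos\theta]/z\ge2\pi$ for real $z\ne0$.

\paragraph{Consequences.} The first corollary finds the exact range of validity of \eqref{old}.

\begin{corollary}[the threshold]\label{c:power}
Let $f,m$ be even, $\eps=\eta^c$ with any $c>0$, and $G(\mu)=\partial_r\chi[\mu M+rp]\big|_{r=0}$. Then, uniformly for bounded $\mu$,
\[
\Delta=\Bigl[-\frac{8\bom_2}{g^3}A_fG(\mu)+O\bigl(\eta^{\min\{c,1/2\}}\bigr)\Bigr]\eta^{2c-\frac12}
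\exp\Bigl[-\frac b{\sqrt\eta}\Bigl(1+\frac{\bar f(0)}{Jg^2}\eta^c\Bigr)^{-1/2}\Bigr].
\]
For trigonometric polynomials $G$ is the function $G_{M,p}$ of \cite{Gu}. Formula \eqref{old} holds for all $c>\frac12$, and for all $c>0$ if $\bar f(0)=0$. If $\bar f(0)A_fG(\mu)\ne0$, it fails for every $c\in(0,\frac12]$. The ratio of its two sides then tends to $\exp[b\bar f(0)/(2Jg^2)]$ for $c=\frac12$, and to $0$ or $\infty$ for $c<\frac12$.
\end{corollary}

\begin{corollary}[examples]\label{c:ex}
\textup{(i)} In Gallavotti's example, $f=\cos\alpha_1+\cos\alpha_2$ and $M=\cos4\theta$ or $\cos2\theta$. With $n=1$,
\[
\Gamma(\tau,\mu)\ge2\pi(1+\tau)^{-3/2}\qquad(|\tau|<1,\ \mu\ge0).
\]
Hence, for fixed $0<|\eps|<Jg^2$ and $\eps'\ge0$, we have $\Delta>0$ for small $\eta$. For each $\mu<0$ the zeros of $\Gamma(\cdot,\mu)$ in $(-1,1)$ are isolated and different from $0$.

\textup{(ii)} Let $f=\cos\alpha_1+\cos3\alpha_2$ and $M=\cos8\theta$, the case in \cite[Proposition~1.2]{Gu} where $G\equiv0$. Then $n=3$ is allowed and $\mu\,\Gamma(0,\mu)>0$ for $\mu\ne0$. So for $\eps=\eta^c$, $c>0$, the splitting has exact order $\eps^4\eta^{-1/2}e^{-b/(\Lambda\sqrt\eta)}$.
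\end{corollary}

\subsection{Ideas of the proof}

In \cite{Gu} the manifolds are compared with those for $\eps=0$, and the resulting loss near the singularities produces the number $148$. We make no expansion in $\eps$. Using the time along the separatrix as a coordinate, we obtain each manifold from one contraction, directly up to distance $O(h)$ from the singularities. The same contraction solves the inner equation.

A homoclinic point lies within $O(h)$ of a critical point of $\bar f$. During the passage along the separatrix, the averaged coefficient therefore differs from $\Lambda^2$ only by $O(h^2)$, and after division by $h$ this is still negligible in the exponent. We straighten the transport equation for the difference of the generating functions and match it to the inner problem. For small $\tau$, Schwarz's lemma converts absolute errors into relative ones. Finally, $\chi$ is read off from the growth of a Borel transform as $s\uparrow1$.

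\subsection{Relation to known results}

\paragraph{Three time scales.} These systems come from \cite{CG}. For small forcing, Gallavotti, Gentile and Mastropietro \cite{GGM} proved that the Melnikov term dominates the determinant. Berti and Bolle \cite{BB} justified the Melnikov approximation for $\eps'=0$ and small $\eps\eta^{-3/2}$. The closest work is \cite{Gu}. Its Section~13.2 predicts the threshold $\frac12$ and the factor $\Lambda$ by a heuristic argument, and attributes the suggestion $c>\frac12$ to \cite{GGM}. Theorem~\ref{t:main} confirms these predictions.

\paragraph{Periodic forcing.} For a single fast angle and amplitude of order one, see \cite{Tr,Ge,Ba,BFGS}. The formula of \cite{BFGS} has a remainder $O(1/|\log h|)$. Our normalization of $\chi$ is that of Baldom\'a, M-Seara and Moreno \cite{BMS}, who computed its first two orders. Nine Taylor coefficients for the profile $z\cos\theta$ were found numerically in \cite{Tr}; we know of no earlier proof that this constant has no real zero other than $z=0$.

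\paragraph{Borrowed ideas.} The transport equation and its straightening are due to Sauzin \cite{Sa}. Working on a vertical segment, and writing the inner equation as a positive recursion for Borel transforms, follow \cite{Gu}, where the series obtained is for the derivative $G_{M,p}$. Positivity of a Borel transform was used earlier in \cite{GS}. A change of section like that of Section~\ref{s:det} occurs in \cite{BB}. The integer $n$, and the use of analyticity in the amplitude to gain its power in the remainder, are adapted from \cite{BMS}.

\paragraph{What is new.} The new results are the asymptotics for all $\tau\in\mathcal H$ and for non-even forcing, the remainder $O(\sqrt\eta)$, and the positive series for $\chi$ itself. The three theorems are proved from scratch. Only the comparisons with \cite{Gu} in the corollaries use results of that paper.

\subsection{Structure of the paper}

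Section~\ref{s:dim} reduces Theorems~\ref{t:main} and~\ref{t:general} to Proposition~\ref{p:F}. Sections~\ref{s:man}--\ref{s:str} prepare its proof, which is given in Section~\ref{s:det}. Section~\ref{s:ser} is independent of Section~\ref{s:det} and proves Theorem~\ref{t:series} and the corollaries. Section~\ref{s:disc} lists what remains open.

\section{Reduction to dimensionless form}\label{s:dim}

With time measured in units of $1/g$, $q=\varphi$ and $\alpha=(x,\theta)$, the pendulum obeys
\begin{equation}\label{pend}
q''=K(\alpha+\omega t)\sin q,\qquad K=1+\mu M(\theta)+\tau f(x,\theta),\qquad\omega=(\nu,1/h).
\end{equation}
Here $|\nu|\le\nu_0h$ with $\nu_0$ fixed. Measure the actions in units of $Jg$ and call the resulting splitting $F$, so that $\Delta=(Jg)^2F$. Write
\[
a=\frac\pi2,\qquad L_h=h^{-1}e^{-a/h},\qquad k(x)=\langle K\rangle,\qquad\lambda=\sqrt k .
\]

\begin{proposition}\label{p:F}
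Let $\bar f(0)=\bar f'(0)=0$, $A_f=\bar f''(0)$ and $\chi=\chi[\mu M+\tau f(0,\cdot)]$. Let $(\tau,\mu)$ lie in a compact subset of $\mathcal H\times\RR$, with $|\tau|^n\ge h^{-4}e^{-a/h}$. The following holds uniformly as $h\to0$.
\begin{enumerate}
\item For fixed $R\geq1$, at every homoclinic point $(x,\theta)$ with $|x|\le Rh$,
\[
F=-8A_f\tau\bigl[\Re(\chi e^{i\theta})+O(|\tau|^nh)\bigr]L_h .
\]
\item Suppose $A_f\ne0$ and $|\chi|/|\tau|^n$ is bounded away from zero. Then a fixed strip $|x|<\varrho$ contains exactly two homoclinic points. They satisfy $x=O(h)$ and $\theta=j\pi-\arg\chi+O(h)$, $j=0,1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorems~\ref{t:main} and~\ref{t:general}]
Move $x_0$ to the origin and take $\Lambda t$ as the new time. This replaces $f$ by $f-\bar f(x_0)$ and $(\tau,\mu,h,\nu)$ by $(\tau/\Lambda^2,\mu/\Lambda^2,\Lambda h,\nu/\Lambda)$, and it divides $F$ by $\Lambda^2$. The profile becomes the function $B$ of \eqref{LB}.

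The lower bound required in the proposition holds for small $h$. Indeed, if $\Lambda\le\frac32$ it follows from $|\tau|^n\ge e^{-a/(2h)}$, and otherwise $|\tau|$ is bounded away from zero. Item~1 now reads
\[
F=-8A_f\tau\bigl[\Re(\chi[B]e^{i\theta})+O(|\tau|^nh)\bigr]L_{\Lambda h},
\qquad\text{and}\qquad8(Jg)^2\tau^{n+1}\Lambda L_{\Lambda h}=\mathcal L .
\]
In the even case $\theta=0$, and $\chi[B]$ is real by Theorem~\ref{t:series}. This gives \eqref{main}. Item~2 gives Theorem~\ref{t:general}.
\end{proof}

\paragraph{Conventions.} In Sections~\ref{s:man}--\ref{s:str} we allow any complex $K$, holomorphic on $\TT_{2\sigma}^2$, with
\begin{equation}\label{hyp}
|K|\le C_0,\qquad|k|\ge1/C_0,\qquad|\arg k|\le\pi/6 .
\end{equation}
The families in Proposition~\ref{p:F} satisfy this with fixed $\sigma$ and $C_0$. Constants depend only on $\sigma,C_0,\nu_0$ and on numbers already fixed, and $h$ is small in terms of these. We decrease $\sigma$ finitely many times when using Cauchy's inequalities.

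Every object below is built from unique fixed points of contractions. It therefore depends holomorphically on parameters entering $K$ holomorphically, and its construction commutes with translations of $\theta$.

\section{The invariant manifolds and their inner limit}\label{s:man}

The substitution $q=4\arctan e^u$ gives $q'=2u'/\cosh u$ and $1-\cos q=2/\cosh^2u$. It turns \eqref{pend} into
\begin{equation}\label{ueq}
u''=\sft(u)\bigl(u'^2-K(\alpha+\omega t)\bigr),\qquad\sft=\sfc'/\sfc,
\end{equation}
with $\sfc(u)=\cosh u$. We call this the \emph{outer} equation. The \emph{inner} equation with profile $B$ is \eqref{ueq} with $\sfc(u)=u$, $K=1+B(\theta)$, $h=1$ and $\nu=0$.

Let $\mathcal S$ be the zero set of $\sfc$. In the outer case put
\[
r(u)=\min\{1,\operatorname{dist}(u,\mathcal S)\},\qquad d(t)=\min\{1,r(u)+|t|\}.
\]
In the inner case omit both minima, so that $r(u)=|u|$. In either case let
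\[
\Omega_\kappa=\bigl\{u:\ r(u)>\kappa h,\ \ \Re u<\tfrac12\operatorname{dist}(u,\mathcal S)\bigr\}.
\]

\begin{lemma}\label{l:man}
There is $\kappa_1\ge2$ such that, for $(u,\alpha)\in\Omega_{\kappa_1}\times\TT_\sigma^2$, equation \eqref{ueq} has a solution $U(t)$, $t\le0$, holomorphic in $(u,\alpha)$, with
\begin{equation}\label{Ubound}
U(0)=u,\qquad|U'(t)-\lambda(x+\nu t)|\le Ch/d(t).
\end{equation}
The function $v=v^u(u,\alpha):=U'(0)$ satisfies
\begin{equation}\label{pde}
v\,\partial_uv+\omega\cdot\partial_\alpha v=\sft(u)\,(v^2-K).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: geometry.} For a continuous function $w$ on $(-\infty,0]$ with $\|w\|_\infty<\epsilon_0$, set
\[
U(t)=u-\int_t^0[\lambda(x+\nu s)+w(s)]\,ds .
\]
If $\epsilon_0$ is small, then $|\arg U'|\le\pi/6$ and $|U'|\asymp1$. For $p\in\mathcal S$ the angle between $u-p$ and $U(t)-u$ is at most $5\pi/6$. Therefore
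\begin{equation}\label{cone}
|U(t)-p|\ge\tfrac14\bigl(|u-p|+|U(t)-u|\bigr).
\end{equation}
Moreover, $U(t)-p$ remains in any cone $\{\Re z<\gamma|z|\}$, $0\le\gamma\le\frac12$, that contains $u-p$.

It follows that $r(U(t))\asymp d(t)$, $\sft(U)=O(1/d)$ and $\sft'(U)=O(1/d^2)$. In the outer case $\Re U<1$, so $|\cosh U|\asymp d\,e^{-\Re U}$. In the inner case $|\sfc(U)|\asymp d$. In both cases, for $j=0,1,2$,
\begin{equation}\label{kern}
|\sfc(U(t))|^2\int_{-\infty}^t|\sfc(U(s))|^{-2}\,d(s)^{-j}\,ds\le C\,d(t)^{1-j}.
\end{equation}

\emph{Step 2: the integral equation.} Let $\tilde K=K-k$. Since $U'^2-k=2U'w-w^2$, equation \eqref{ueq} is equivalent to
\[
\bigl(\sfc(U)^{-2}w\bigr)'=-\sfc(U)^{-2}\bigl[\sft(U)(w^2+\tilde K)+\nu\lambda'\bigr].
\]
As $\sfc(U)^{-2}w\to0$ at $-\infty$, this is in turn equivalent to $w=\mathcal F(w)$, where
\[
\mathcal F(w)(t)=-\sfc(U(t))^2\int_{-\infty}^t\sfc(U)^{-2}\bigl[\sft(U)(w^2+\tilde K)+\nu\lambda'\bigr]ds .
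\]
Let $P$ be the primitive of $\tilde K$ in $\theta$ with zero mean. Along the trajectory $\tilde K=h\frac{d}{ds}P-h\nu\partial_xP$. Integrate this term by parts, using $(\sfc^{-2}\sft)'=\sfc^{-2}O(d^{-2})$. Then \eqref{kern} gives
\begin{equation}\label{Fb}
|\mathcal F(w)(t)|\le C_1\Bigl(\sup_{s\le t}|w(s)|^2+\frac h{d(t)}\Bigr),
\end{equation}
with $C_1$ independent of $\kappa_1$.

\emph{Step 3: contraction.} Take $\epsilon=\min\{\epsilon_0/2,\,1/(16C_1)\}$ and $\kappa_1\ge4C_1/\epsilon$. Then $\mathcal F$ is a holomorphic map from the ball of radius $2\epsilon$ into the ball of radius $\epsilon/2$. By Cauchy's inequality it contracts the closed ball of radius $\epsilon$ with constant $\frac12$. By \eqref{Fb} it also preserves the subset $\{|w|\le2C_1h/d\}$. This proves \eqref{Ubound}.

By uniqueness in the ball of radius $\epsilon$, a time shift of $U$ is again one of these solutions. So $U'(t)=v(U(t),\alpha+\omega t)$ for $t$ near $0$, and differentiation gives \eqref{pde}.
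\end{proof}

The stable counterpart is obtained by reversing time:
\[
v^s(u,\alpha;K)=v^u(-u,-\alpha;\check K),\qquad\check K(\alpha)=K(-\alpha).
\]
It satisfies \eqref{pde} too. For the inner equation we write $V^u(\zeta,\theta)$ and $V^s(\zeta,\theta)$. Let $\bar v=\frac12(v^u+v^s)$ and $\bar V=\frac12(V^u+V^s)$.

For real data, the graph $q'=p^u:=2v^u/\cosh u$ over $0<q\le\pi$ is exactly the branch used to define $A^u$. By \eqref{Ubound} it lies in that branch. Conversely, along any solution with $0<q\le\pi$,
\[
(q'-p^u)'=-\partial_qp^u\,(q'-p^u),\qquad\partial_qp^u=\partial_uv^u-v^u\tanh u .
\]
The last expression has a positive lower bound for $u\le-1$. So if $(q,q')\to0$ as $t\to-\infty$, then $q'\equiv p^u$.

\section{Generating functions and matching}\label{s:gen}

In the outer problem, let $T^u$ be the action of the half-trajectory:
\[
T^u(u,\alpha)=\int_{-\infty}^0\frac{2\,(U'^2+K)}{\cosh^2U}\,dt,\qquad
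T^s(u,\alpha;K)=-T^u(-u,-\alpha;\check K),\qquad\cD=T^u-T^s .
\]
Equation \eqref{ueq} is the Euler--Lagrange equation of this integral. The integrand decays exponentially, so the first variation formula applies. It gives
\[
\partial_uT^u=\frac{4v^u}{\cosh^2u},\qquad\partial_\alpha T^u=\int_{-\infty}^0\partial_\alpha K\,(1-\cos q)\,dt .
\]
At $u=0$ the last integral is $A^u/(Jg)$. Differentiating $T^u$ along the trajectory, we find that each pair $(T,v)=(T^u,v^u)$, $(T^s,v^s)$ satisfies
\begin{equation}\label{HJ}
\omega\cdot\partial_\alpha T+2(v^2-K)/\cosh^2u=0 .
\end{equation}
Subtracting the two equations gives
\begin{equation}\label{transport}
\bar v\,\partial_u\cD+\omega\cdot\partial_\alpha\cD=0,\qquad\partial_u\cD=4(v^u-v^s)/\cosh^2u .
\end{equation}
Thus the homoclinic points are the critical points of $\cD(0,\cdot)$, and $F$ is its Hessian determinant there. For even $K$ this function is even, so $\alpha=0$ is homoclinic.

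By \eqref{kern}, $T^u\to0$ as $\Re u\to-\infty$. Integrate $\partial_uT^u$ along horizontal rays, which by \eqref{cone} stay in $\Omega_{\kappa_1}$ if $u\in\Omega_{4\kappa_1}$. Using \eqref{Ubound}, we obtain on $\Omega_{4\kappa_1}$ and on $\Omega_{4\kappa_1}\cap(-\Omega_{4\kappa_1})$, respectively,
\begin{equation}\label{Tasym}
T^u=4\lambda(x)(1+\tanh u)+O(h/r^2),\qquad\cD=8\lambda(x)+O(h/r^2).
\end{equation}

From now on assume
\begin{equation}\label{norm}
k(0)=1,\qquad k'(0)=0,\qquad B=K(0,\cdot)-1 .
\end{equation}
For either branch put $e=v-1$ and $e^0=v^0-1$, where $v^0(u,\theta)=V((u-ia)/h,\theta)$. The function $v^0$ satisfies \eqref{pde} with $\sft_0=1/(u-ia)$ in place of $\sft$ and $1+B$ in place of $K$.

\begin{lemma}[matching]\label{l:match}
Fix $R'$. Let $|x|\le R'h$, $\delta=a-|y|\ge10\kappa_1h$ and $|u-iy|\le\delta/8$.
\begin{enumerate}
\item $e=O(h/\delta)$ and $\langle e\rangle=O(h^2/\delta^2)$. The same holds for $e^0$, for all real $y$ with $\delta:=a-y\ge10\kappa_1h$.
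\item If $y\ge0$, then $e-e^0=O(h\delta+h^2/\delta)$ and $\langle e-e^0\rangle=O(h^2+h^3/\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $e$ and $e^0$ follow from \eqref{Ubound}, because $\lambda(x)=1+O(h^2)$. Since $\lambda'(x)=O(h)$, formula \eqref{Tasym} and Cauchy's inequality give $\partial_xT=O(h/\delta^2)$. Averaging \eqref{HJ} over $\theta$ then gives $\langle v^2\rangle=1+O(h^2)$. Averaging the inner version of \eqref{pde} gives $\langle V^2\rangle-1=\mathrm{const}\cdot\zeta^2$, and the constant is zero because $V$ is bounded. Hence
\begin{equation}\label{means}
2\langle e\rangle=-\langle e^2\rangle+O(h^2),\qquad2\langle e^0\rangle=-\langle(e^0)^2\rangle .
\end{equation}
This proves item~1, and it reduces the second bound of item~2 to the first.

We prove the first bound for the unstable branch. The argument works equally at $-ia$, and time reversal then gives the stable branch at $ia$. Let $t\in[-1,0]$. By \eqref{cone}, $U(t)-ia$ stays in the cone $\Re z<|z|/4$, has modulus at least $2\kappa_1h$, and $U(t)$ stays away from the other poles. So along the trajectory
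\[
\partial_uv^0=O(h/d^2),\quad\sft-\sft_0=O(d),\quad(\sft-\sft_0)'=O(1),\quad U'-1=O(h/d).
\]
The difference $E=U'-v^0(U,\theta+t/h)$ satisfies
\[
E'=\beta E+(\sft-\sft_0)(U'^2-1)+\sft\,(1-k)-(\sft\tilde K-\sft_0B),
\]
where
\[
\beta=\sft_0(U'+v^0)-\partial_uv^0=\frac{2U'}{U-ia}+O(h/d^2).
\]
Let $\Pi=\sft(U)P(x+\nu t,\theta+t/h)-\sft_0(U)P(0,\theta+t/h)$. As $x+\nu t=O(h)$,
\[
\Pi=O(d+h/d),\qquad h\Pi'=\sft\tilde K-\sft_0B+O(h+h^2/d^2).
\]
Also $1-k=O(h^2)$. Therefore $E_1=E+h\Pi$ satisfies $E_1'=\beta E_1+O(h+h^2/d^2)$ and $E_1(-1)=O(h)$.

The integral of $h/d^2$ is bounded, so $\exp\int_t^0\beta=O(\delta^2/d(t)^2)$. Consequently
\[
|E_1(0)|\le C\delta^2\Bigl[h+\int_{-1}^0\Bigl(\frac h{d^2}+\frac{h^2}{d^4}\Bigr)dt\Bigr]\le C\Bigl(h\delta+\frac{h^2}\delta\Bigr).
\]
The same bound follows for $E(0)=e-e^0$.
\end{proof}

\section{Straightening and the first harmonic}\label{s:str}

Fix $R\ge1$ and let $\xi$ be complex, $|\xi|\le3Rh$. We use Lemma~\ref{l:match} with $R'=3R+a\nu_0$. Let $\kappa\ge10\kappa_1$ be a large constant, and set
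\[
y_*=a-\kappa h,\qquad D=-i\partial_y+h^{-1}\partial_\theta .
\]
We look for functions $Z(y,\theta)$ and $Z^0(y,\theta)$ with
\begin{align}
DZ&=\bar v(iy+Z,\ \xi+i\nu y,\ \theta)-1,&&y\in[-y_*,y_*],\label{Z}\\
DZ^0&=\bar V\bigl((iy+Z^0-ia)/h,\ \theta\bigr)-1,&&y\in(-\infty,y_*].\label{Z0}
\end{align}
In each case $I$ denotes the interval and $\delta(y)$ is as in Lemma~\ref{l:match}. A right inverse of $D$ is
\[
(\cG\phi)^{[\ell]}(y)=i\int_{y_\ell}^ye^{\ell(y-s)/h}\phi^{[\ell]}(s)\,ds .
\]
Here $y_\ell=y_*$ for $\ell>0$ and $y_\ell=\inf I$ for $\ell<0$. We take $y_0=0$ for \eqref{Z} and $y_0=-\infty$ for \eqref{Z0}.

On the nonzero modes $\cG$ is a convolution in $\theta$, with kernel $\mp i\sum_{\ell\ge1}e^{-\ell|y-s|/h\pm i\ell\theta}$. The normalized $L^1$ norm of this kernel is at most its $L^2$ norm. Writing $\|\cdot\|$ for the supremum over $\theta\in\TT_\sigma$, we get
\begin{equation}\label{Gb}
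\|\cG\phi\|(y)\le\Bigl|\int_{y_0}^y|\langle\phi\rangle|\,ds\Bigr|
+\int_I\varkappa\Bigl(\frac{y-s}h\Bigr)\|\phi\|(s)\,ds,\qquad\varkappa(t)=(e^{2|t|}-1)^{-1/2}.
\end{equation}
Since $\delta(y)/\delta(s)\le1+|y-s|/h$, the last integral is $O(h\,\delta(y)^{-j})$ whenever $\|\phi\|\le\delta^{-j}$, $j=0,1,2$.

\begin{lemma}\label{l:Z}
For large $\kappa$, equations \eqref{Z} and \eqref{Z0} have solutions with $Z,Z^0=O(h^2/\delta)$. On $[0,y_*]$ they satisfy $Z-Z^0=O(h^2)$. If $K$ is real analytic, then $Z(0,\theta)$ is real for real $\xi,\theta$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\kappa$. Denote the right-hand sides by $\Phi(Z)$ and $\Phi^0(Z^0)$. For $|Z|\le h$, Lemma~\ref{l:match} and Cauchy's inequality give
\[
\Phi=O(h/\delta),\qquad\partial_Z\Phi=O(h/\delta^2),\qquad\langle\Phi(Z)\rangle=O(h^2/\delta^2).
\]
By \eqref{Gb}, $\cG\Phi(Z)=O(h^2/\delta)$, and $\cG\Phi$ has Lipschitz constant $C/\kappa$ in the supremum norm. So it is a contraction of the ball $\sup|Z|\le h$. The fixed point is $C^1$ in $y$, since its Fourier series converges geometrically. The same applies to $\Phi^0$. For real data the map $\cG\Phi$ commutes with $Z\mapsto\overline{Z(-y,\bar\theta)}$, which gives the last assertion.

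Now let $y\in[0,y_*]$. The parts of the integrals over $s<0$ contribute $O(h^2)$ to each of $Z(y)$ and $Z^0(y)$. On $[0,y_*]$ the two operators $\cG$ have the same kernels, and we write
\[
\Phi(Z)-\Phi^0(Z^0)=[\Phi^0(Z)-\Phi^0(Z^0)]+(\Phi-\Phi^0)(Z).
\]
The first term contributes at most $(C/\kappa)\sup_{[0,y_*]}\|Z-Z^0\|$. By Lemma~\ref{l:match}(2) the second term is $O(h)$, and its mean is
\[
O(h^2+h^3/\delta^2)+O(h+h^2/\delta^2)\,\|Z\|=O(h^2+h^3/\delta^2).
\]
By \eqref{Gb} it contributes $O(h^2)$. Absorbing the first contribution finishes the proof.
\end{proof}

We now fix $\kappa$. By scaling, $Z^0=hz(\rho,\theta)$, where $\rho=(a-y)/h\ge\kappa$ and $z=O(1/\rho)$ does not depend on $h$. The function $\zeta_*=-i\rho+z$ satisfies
\begin{equation}\label{zstar}
i\sD\zeta_*=\bar V(\zeta_*,\theta),\qquad\sD=\partial_\rho-i\partial_\theta .
\end{equation}
Near the negative imaginary axis define
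\[
\cJ=-4\zeta^{-2}(V^u-V^s)=O(\zeta^{-3}),\qquad\cD^0=\int_{-i\infty}^\zeta\cJ\,d\zeta .
\]
Equation \eqref{pde} gives $\partial_\theta\cJ=-\partial_\zeta(\bar V\cJ)$, hence $\partial_\theta\cD^0=-\bar V\cJ$. By \eqref{zstar}, $\sD$ annihilates $\cD^0(\zeta_*,\theta)$. This function tends to zero as $\rho\to\infty$, so it equals $\sum_{\ell\ge1}c_\ell e^{\ell(i\theta-\rho)}$ with constants $c_\ell$. Differentiation in $\theta$ gives
\begin{equation}\label{cl}
\bigl[\cJ\,(\partial_\theta z-\bar V)\bigr]_{\zeta=\zeta_*}=\sum_{\ell\ge1}i\ell\,c_\ell\,e^{\ell(i\theta-\rho)} .
\end{equation}
The number $c_1=c_1[B]$ is a bounded holomorphic function of $B$ on the ball of profiles under consideration. Section~\ref{s:ser} shows that $c_1=\chi[B]$.

\begin{lemma}\label{l:X}
Let $X(\xi,\theta)=\cD(Z(0,\theta),\xi,\theta)$. Then
\[
|X^{[\ell]}(\xi)|\le Ch^{-1}e^{-|\ell|(a/h-\kappa)},\qquad X^{[1]}(\xi)=\bigl(c_1+O(h)\bigr)L_h .
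\]
\end{lemma}

\begin{proof}
Let $\mathcal X(y,\theta)=\cD(iy+Z,\xi+i\nu y,\theta)$. By \eqref{transport} and \eqref{Z}, $D\mathcal X=0$. Thus $\mathcal X^{[\ell]}(y)=X^{[\ell]}e^{\ell y/h}$. By \eqref{Tasym}, $\mathcal X=O(1/h)$, and the choice $y=\pm y_*$ proves the first bound.

By \eqref{transport} again,
\[
h\,\partial_\theta\mathcal X=h^2\partial_u\cD\,\bigl(h^{-1}\partial_\theta Z-\bar v\bigr)-h^2\nu\,\partial_x\cD .
\]
Take $y=y_*$. The last term is $O(h^2)$. By Lemma~\ref{l:Z} the argument $u$ equals $ia+h\zeta$ with $\zeta=\zeta_*(\kappa,\theta)+O(h)$, and $h^{-1}\partial_\theta Z=\partial_\theta z+O(h)$. Since $\cosh^2u=-\sinh^2h\zeta$, Lemma~\ref{l:match} gives $h^2\partial_u\cD=\cJ+O(h)$ and $\bar v=\bar V+O(h)$.

So $h\,\partial_\theta\mathcal X$ equals the left-hand side of \eqref{cl} at $\rho=\kappa$, up to $O(h)$. Comparing first harmonics, $hX^{[1]}e^{a/h-\kappa}=c_1e^{-\kappa}+O(h)$.
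\end{proof}

\section{Asymptotics of the determinant}\label{s:det}

We prove Proposition~\ref{p:F}. Its function $K$ satisfies \eqref{norm}. Except in Step~1 and in the applications of Cauchy's inequality, $\xi$ and $\theta$ are real and $|\xi|<2Rh$.

\paragraph{Step 1: change of section.} For complex $|\xi|<3Rh$ and $\theta\in\TT_\sigma$, solve $d\alpha/du=\omega/\bar v$ from the point $(Z(0,\theta),\xi,\theta)$ along the segment to $u=0$. Since $Z(0,\theta)=O(h^2)$, the endpoint is
\[
\Psi(\xi,\theta)=(\xi,\theta)+\omega\,t_1(\xi,\theta),
\]
where $t_1=O(h^2)$ is real analytic. By \eqref{transport}, $X=\cD(0,\Psi)$.

In the variables $(\xi/h,\theta)$, Cauchy's inequality shows that $\Psi$ is $O(h)$-close to the identity in $C^1$. It is therefore a diffeomorphism of $\{|\xi|<2Rh\}\times\TT$ onto a set containing $\{|x|\le Rh\}\times\TT$. Homoclinic points in this set correspond to critical points of $X$, and at such points
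\begin{equation}\label{FX}
F=(1+O(h))\det\partial^2X .
\end{equation}

\paragraph{Step 2: slow derivatives.} By \eqref{Tasym}, $\cD-8\lambda=O(h)$ on a fixed complex neighborhood of $\{u=0\}\times\TT^2$. Hence $\partial_u\cD=O(h)$ there, and $X-\cD(0,\xi,\theta)=O(h^3)$ for complex $|\xi|<3Rh$. We claim that
\begin{equation}\label{slow}
\begin{aligned}
\partial_x\cD(0,\alpha)&=8\lambda'(x)+O(|\tau|h),&\qquad
\partial_\xi X&=\partial_x\cD(0,\xi,\theta)+O(|\tau|h^2),\\
\partial_\xi^2X&=8\lambda''(\xi)+O(|\tau|h),&
\partial_\xi\partial_\theta X&=O(|\tau|L_h/h).
\end{aligned}
\end{equation}
The first estimate holds on all of $\TT^2$, with a constant independent of $R$.

Without the factors $|\tau|$, all four follow from Cauchy's inequalities and Lemma~\ref{l:X}. This suffices when $|\tau|$ is bounded away from zero. For small $|\tau|$, embed $K$ at $s=\tau$ in the family
\[
K_s=1+B(\theta)+s\bigl(f(x,\theta)-f(0,\theta)\bigr),
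\]
with $B$ held fixed and $s$ in a small fixed complex disc. It satisfies \eqref{hyp} and \eqref{norm}, and we use the same constants for the whole family. Each remainder in \eqref{slow} is holomorphic in $s$. It vanishes at $s=0$, where nothing depends on $x$. Schwarz's lemma supplies the factor $|\tau|$. In particular,
\begin{equation}\label{xixi}
\partial_\xi^2X=\tau\bigl(4A_f+O(h)\bigr).
\end{equation}

\paragraph{Step 3: fast derivatives.} Split $f-\bar f=\sum_{l=0}^{N-1}f_l$, where $f_l$ collects the fast frequencies congruent to $l$ modulo $N$. Consider the family
\[
k(x)+\mu M+\sum_ls_lf_l,\qquad|s_l|\le1,
\]
with $k$ held fixed and the sum taken over the nonzero $f_l$. It satisfies \eqref{hyp} and \eqref{norm} with a larger $C_0$.

The shift $\theta\mapsto\theta+2\pi/N$ multiplies $s_l$ by $e^{2\pi il/N}$, and multiplies $X^{[1]}$ and $c_1$ by $e^{2\pi i/N}$. Hence their Taylor series contain only monomials $\prod s_l^{m_l}$ with $\sum lm_l\equiv1\pmod N$. By the choice of $n$, these have degree at least $n$. Schwarz's lemma on the diagonal $s_l=\tau$, and Lemma~\ref{l:X}, give
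\[
\chi=O(|\tau|^n),\qquad X^{[1]}=\bigl(\chi+O(|\tau|^nh)\bigr)L_h .
\]
(For $|\tau|\ge1$ no gain is needed.) The function $X$ is real, and its harmonics with $|\ell|\ge2$ contribute $O(L_he^{-a/h})$. Therefore
\begin{equation}\label{fast}
\begin{aligned}
\partial_\theta X&=-2L_h\bigl[\Im(\chi e^{i\theta})+O(|\tau|^nh)\bigr],\\
\partial_\theta^2X&=-2L_h\bigl[\Re(\chi e^{i\theta})+O(|\tau|^nh)\bigr].
\end{aligned}
\end{equation}

\paragraph{Step 4: the determinant.} By the lower bound on $|\tau|$,
\[
(\partial_\xi\partial_\theta X)^2=O(\tau^2h^{-3}e^{-a/h}L_h)=O(|\tau|^{n+2}hL_h).
\]
Together with \eqref{xixi} and \eqref{fast} this gives
\begin{equation}\label{detX}
\det\partial^2X=-8A_f\tau\bigl[\Re(\chi e^{i\theta})+O(|\tau|^nh)\bigr]L_h .
\end{equation}
The map $\Psi$ changes $\theta$ by $O(h)$, so item~1 follows from \eqref{FX}.

\paragraph{Step 5: the homoclinic points.} Let $A_f\ne0$. Since $8\lambda'=4\tau\bar f'/\lambda$, the first estimate in \eqref{slow} lets us choose $\varrho$ and $R$ with the following property. For $Rh\le|x|\le\varrho$, the derivative $\partial_x\cD(0,\alpha)$ has the sign of $\tau A_fx$ and modulus at least $|\tau|h$. All homoclinic points with $|x|<\varrho$ then lie in $|x|<Rh$.

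By \eqref{slow} and \eqref{xixi}, $\partial_\xi X$ is strictly monotone in $\xi$ and has opposite signs at $\xi=\pm Rh$. Let $\xi(\theta)$ be its unique zero, and put $S(\theta)=X(\xi(\theta),\theta)$. Critical points of $X$ correspond to those of $S$, and
\[
S'=\partial_\theta X,\qquad S''=\det\partial^2X/\partial_\xi^2X .
\]
By \eqref{fast}, \eqref{xixi} and \eqref{detX}, the function $-S'/(2|\chi|L_h)$ is $O(h)$-close in $C^1$ to $\sin(\theta+\arg\chi)$. It has exactly two zeros, each within $O(h)$ of a zero of the sine. This proves item~2.\qed

\section{A series for the Stokes constant}\label{s:ser}

This section involves only the inner equation. All estimates are uniform on a ball of profiles of arbitrary fixed radius.

\subsection{Parametrizations and their difference}

Let $W=V^u-1$. On the part of its domain where $\Re\zeta<|\zeta|/4$ and $|\zeta|$ is large, $\partial_\zeta W=O(\zeta^{-2})$. By \eqref{pde} and \eqref{means}, $\partial_\theta W=-B/\zeta+O(\zeta^{-2})$ and $\langle W\rangle=O(\zeta^{-2})$ there. Hence
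\[
W=-P(\theta)/\zeta+O(\zeta^{-2}),\qquad P'=B,\quad\langle P\rangle=0 .
\]
For large $\kappa_2$ let $\Sigma=\{\Re t<|\Im t|/8-\kappa_2\}$. This set is invariant under shifts to the left, and $|t+s|\asymp|t|+|s|$ for $t\in\Sigma$, $s\le0$. On holomorphic functions with $|w|\le1$ on $\Sigma\times\TT_\sigma$ consider the equation
\[
w(t,\theta)=\int_{-\infty}^0W\bigl(t+s+w(t+s,\theta+s),\ \theta+s\bigr)\,ds .
\]
The integrand is $-P(\theta+s)/(t+s)+O(|t+s|^{-2})$. Integration by parts shows that the improper integral converges and is $O(1/t)$. The Lipschitz constant of the right-hand side is $O(1/\kappa_2)$.

The fixed point gives $\zeta^u=t+w=t+O(1/t)$, with $(\partial_t+\partial_\theta)\zeta^u=V^u(\zeta^u,\theta)$. Define
\[
\zeta^s(t,\theta;B)=-\zeta^u(-t,-\theta;\check B).
\]
For either branch, \eqref{pde} gives $(\partial_t+\partial_\theta)^2\log\zeta=-(1+B)/\zeta^2$. Put $t=-i\rho$ and $H=-2\log(\zeta/t)$. Then $H=O(\rho^{-2})$ and
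\begin{equation}\label{Heq}
\sD^2H=2\rho^{-2}(B+H+Q),\qquad Q=BH+(1+B)(e^H-1-H).
\end{equation}
For some $\rho_0$, the function $H^u$ is holomorphic near $\{\Im\rho\le0,\ |\rho|\ge\rho_0\}$, and $H^s$ is holomorphic near $\{\Im\rho\ge0,\ |\rho|\ge\rho_0\}$.

\begin{lemma}\label{l:jump}
For real $\rho$ we have $H^u-H^s=O(\rho^2e^{-|\rho|})$. As $\rho\to+\infty$,
\[
(H^u-H^s)^{[1]}=\tfrac i6\,c_1\,\rho^2e^{-\rho}+O(\rho\,e^{-\rho}).
\]
\end{lemma}

\begin{proof}
Replacing $B$ by $\check B$ exchanges the two ends of the real axis, so let $\rho>0$. By \eqref{cl},
\[
\cJ(\zeta_*,\theta)=-ic_1e^{i\theta-\rho}+O(e^{-\rho}/\rho).
\]
Let $Y$ be $\zeta^u-\zeta_*$ or $\zeta^s-\zeta_*$, so that $Y=O(1/\rho)$. Recall that $V^u-V^s=-\zeta^2\cJ/4$. Subtracting \eqref{zstar} from the equation for $\zeta^u$ or $\zeta^s$, we get
\begin{equation}\label{Yeq}
\sD Y=\mp\tfrac18c_1\rho^2e^{i\theta-\rho}+O(\rho e^{-\rho})+O(\rho^{-2})\,Y,
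\end{equation}
with the upper sign for the unstable branch.

On the mode $\ell$ the operator $\sD$ is $\partial_\rho+\ell$. Integrate the modes $\ell\ge1$ from a large $\rho_1$, and the other modes from $+\infty$. By Parseval's identity, the $L^2$ norm $\mathsf m(\rho)$ of $Y$ on any circle $\Im\theta=\mathrm{const}$ satisfies
\[
\mathsf m\le C'\rho^3e^{-\rho}+\mathsf T\mathsf m,\qquad
\mathsf T\mathsf m(\rho)=C\int_{\rho_1}^\infty\min\{1,e^{s-\rho}\}\,s^{-2}\,\mathsf m(s)\,ds .
\]
Only $C'$ depends on $\rho_1$. The positive operator $\mathsf T$ maps each of the functions $1$ and $\rho^3e^{-\rho}$ to at most $O(1/\rho_1)$ times itself. Since $\mathsf m$ is bounded, iteration gives $\mathsf m=O(\rho^3e^{-\rho})$. The same bound then holds for $Y$ pointwise in a narrower strip.

Now \eqref{Yeq} gives $(e^\rho Y^{[1]})'=\mp\frac18c_1\rho^2+O(\rho)$. Hence
\[
(\zeta^u-\zeta^s)^{[1]}=-\tfrac1{12}c_1\rho^3e^{-\rho}+O(\rho^2e^{-\rho}).
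\]
The lemma follows, because $H^u-H^s=-2i\rho^{-1}(\zeta^u-\zeta^s)(1+O(\rho^{-2}))$.
\end{proof}

\subsection{The Borel transform: proof of Theorem~\ref{t:series}}

We use the classical Cauchy--Heine form of the Borel transform. Consider pairs $\phi=(\phi^u,\phi^s)$ holomorphic on the two domains above, with $\phi=O(\rho^{-2})$ and $\phi^u-\phi^s=O(\rho^2e^{-|\rho|})$ for real $\rho$. These pairs form an algebra. Set
\begin{equation}\label{borel}
\hat\phi(s)=\frac1{2\pi i}\Bigl[\oint_{|\rho|=\rho_0}e^{s\rho}\phi\,d\rho
+\int_{\rho\in\RR,\ |\rho|>\rho_0}e^{s\rho}(\phi^u-\phi^s)\,d\rho\Bigr],
\end{equation}
with $\phi^u$ on the lower half of the circle and $\phi^s$ on the upper half. The function $\hat\phi$ is holomorphic for $|\Re s|<1$. The transform of $\rho^{-2}$ is $s$.

For $s=i\varsigma$ with $\varsigma\ge0$, the integral of $\phi^s$ vanishes, as one sees by closing the contour upward. So $\hat\phi(i\varsigma)=-i\Theta(\varsigma)$, where
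\[
\Theta(\varsigma)=\frac1{2\pi}\int_{\Im\rho=-2\rho_0}e^{i\varsigma\rho}\phi^u\,d\rho .
\]
This Fourier transform vanishes for $\varsigma\le0$, by closing the contour downward. The usual rules for Fourier transforms now show that $\hat\phi(0)=0$, that products become convolutions over $[0,s]$, and that $\partial_\rho$ becomes multiplication by $-s$. The resulting identities extend from the imaginary half-axis to the strip by analytic continuation.

Replace $B$ by $zB$ and expand $H=\sum_{j\ge1}z^jH_j$ and $Q=\sum_{j\geq2} z^jQ_j$. By Cauchy's inequalities in $z$, Lemma~\ref{l:jump} holds for $H_j$, with $[z^j]c_1[zB]$ in place of $c_1$. The transforms of the $Q_j$ are given by \eqref{Qj}, and \eqref{Heq} becomes
\[
(\ell-s)^2\hat H_j^{[\ell]}=2\delta_{j1}B^{[\ell]}s+2\,s*\bigl(\hat H_j^{[\ell]}+\hat Q_j^{[\ell]}\bigr).
\]
One differentiation at $s=0$ gives $\ell^2\partial_s\hat H_j^{[\ell]}(0)=2\delta_{j1}B^{[\ell]}$. Two differentiations give
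\[
\partial_s\bigl[(\ell-s)^4\partial_s\hat H_j^{[\ell]}\bigr]=2(\ell-s)^2\hat Q_j^{[\ell]} .
\]
Together with $\hat H_j(0)=0$, this is \eqref{Hj}. So the transforms are the functions of Definition~\ref{d:chi}, which are therefore well defined and analytic in $\theta$.

By \eqref{borel} and Lemma~\ref{l:jump}, as $s\uparrow1$,
\[
\partial_s\hat H_j^{[1]}(s)=\frac{[z^j]c_1}{12\pi}\int_{\rho_0}^\infty\rho^3e^{-(1-s)\rho}\,d\rho+O\bigl((1-s)^{-3}\bigr)
=\frac{[z^j]c_1+O(1-s)}{2\pi(1-s)^4}.
\]
Comparison with \eqref{Hj} for $\ell=1$ yields
\[
[z^j]\,c_1[zB]=4\pi\Bigl(\delta_{j1}B^{[1]}+\int_0^1(1-s)^2\hat Q_j^{[1]}(s)\,ds\Bigr),
\]
and in particular the integral converges. Since $c_1[0]=0$, summing at $z=1$ gives $c_1=\chi[B]$. The radius of the ball of profiles was arbitrary, so $\chi$ is entire.

All kernels in \eqref{Qj} and \eqref{Hj} are nonnegative on $(0,1)$, and frequencies add under products. Hence $\chi$ is a sum of monomials of total frequency one with nonnegative coefficients. Applying the convergence just proved to the profile $\sum|B^{[\ell]}|e^{i\ell\theta}$, on a narrower strip, gives absolute convergence. Finally, $\hat H_1^{[\ell]}$ is $B^{[\ell]}$ times a function that is positive on $(0,1)$. So for $j\ge2$ the term $\hat H_1^{*j}/j!$ of $\hat Q_j$ gives every such monomial of degree $j$ a strictly positive coefficient.\qed

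\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:power}]
Take $n=1$. Monomials of $\chi$ have odd total frequency and $M$ has only even frequencies. So $\chi$ vanishes on multiples of $M$, and only the odd harmonics of $f(0,\cdot)$ contribute to first order in $\tau$. This gives $\Gamma(\tau,\mu)=G(\mu)+O(\tau)$, and \eqref{main} becomes the stated formula. The assertions about \eqref{old} follow from
\[
\frac b{\sqrt\eta}\Bigl(1-\frac1\Lambda\Bigr)=\frac{b\bar f(0)}{2Jg^2}\,\eta^{c-\frac12}\bigl(1+O(\eta^c)\bigr).
\]
To identify $G$ with $G_{M,p}$, compare our formula with \eqref{old} for $f=\cos\alpha_1+p(\alpha_2)$ and $c=149$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ex}]
(i) Here $\mathcal H=(-1,1)$, $A_f=-1$, $\Lambda^2=1+\tau$ and $B=(\mu M+\tau\cos\theta)/(1+\tau)$. Every monomial of $\chi[B]$ has an odd number of factors $B^{[\pm1]}$. For $\mu\ge0$ all terms of $\chi[B]/\tau$ are therefore nonnegative, and the first is $2\pi/(1+\tau)$. For $\mu<0$ we use Theorems~2 and~3 of \cite{Gu}, which state that $G_{M,\cos\theta}(\mu)>0$ for these two functions $M$ and all real $\mu$. (The proof for $\cos2\theta$ there is computer assisted.) Thus the analytic function $\Gamma(\cdot,\mu)$ is positive at $\tau=0$.

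(ii) Take $N=8$. None of $0,\pm3,\pm6$ is congruent to $1$ modulo $8$, so $n=3$ is allowed, and
\[
\Gamma(0,\mu)=[r^3]\,\chi[\mu\cos8\theta+r\cos3\theta].
\]
In each monomial the three frequencies $\pm3$ must sum to $9$. The frequencies $\pm8$ then sum to $-8$, so their number is odd. Hence $\Gamma(0,\mu)$ is an odd series in $\mu$ with positive coefficients.
\end{proof}

\section{Discussion}\label{s:disc}

Of the open questions in \cite[Section~13.4]{Gu}, the first, on the exponent $c$, is answered by Corollary~\ref{c:power}. Theorems~\ref{t:main} and~\ref{t:general} answer the sixth as far as non-even and analytic forcings are concerned. Corollary~\ref{c:ex}(ii) gives the leading term in the example with $G\equiv0$. The following points are not settled here.

\begin{enumerate}
\item \emph{Growing amplitude.} Our constants depend on a bound for $|\eps'|$, so $\eps'=\eta^T$ with $T<0$ is not covered.
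\item \emph{Vanishing coefficient.} If $A_f\Gamma=0$, formula \eqref{main} is only an upper bound. This happens in particular when $\bar f$ is constant.
\item \emph{Mixed signs.} In Gallavotti's example with $\mu<0$ and $\tau$ of order one, we do not know whether $\Gamma$ has any zeros.
\item \emph{Other systems.} We have not treated $\tau\notin\mathcal H$ or non-isochronous rotators.
\end{enumerate}

\end{document}
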